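# A ceiling on the mass splitting and a lower mass limit for inelastic self-interacting dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two Majorana dark matter states coupled off-diagonally to a light gauge boson. Earlier work found that this model evades core-collapse constraints if the mass splitting is large enough to close up-scattering in dwarf galaxies. We show that this escape fails for light dark matter. We prove an upper bound on the elastic viscosity cross section that includes all partial waves and all orders in the two-channel potential. It gives a ceiling on the splitting for any coupling and mediator mass, with an asymptotically optimal leading coefficient. For a GeV-scale thermal relic with an elastic cross section of at least 1 cm²/g at 60 km/s, the ceiling is about $0.4~{\rm keV}\,(m_\chi/{\rm GeV})^{3/2}$. Up-scattering must therefore reopen at velocities reached in halos, and we bound its rate from below in the Born approximation. If the heavy state decays promptly, requiring cooling times longer than halo ages removes the whole previously viable region for $m_\chi\le0.2$ GeV using two cored galaxies, and for $m_\chi\lesssim3$ GeV once a cluster core is added. Cluster limits on momentum transfer exclude $m_\chi\lesssim0.1$ GeV for every splitting, even if the heavy state is stable.

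## I. Introduction

Dark matter has been detected only through gravity, so the structure of its halos is one of the few sources of information about its interactions. In self-interacting dark matter (SIDM) [1,2], collisions conduct heat through the inner halo and produce a density core. Galaxy rotation curves favor a cross section of a few cm²/g, while clusters allow only about 0.1 cm²/g [3].

A simple realization has two nearly degenerate states with an off-diagonal gauge coupling [4]. Schutz and Slatyer [5] derived approximate $s$-wave cross sections for it, along with their perturbative limits and the inverse-square form of the adiabatic potential. Refs. [6,7] studied how the splitting changes the SIDM parameter space. Alvarez and Yu [8] solved the coupled-channel problem numerically for six thermal benchmarks between 10 MeV and 160 GeV, and applied the core-collapse constraints of Essig et al. [9]. They concluded that below about 10 GeV the model survives only if up-scattering is forbidden at 60 km/s, and they left that region unconstrained.

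Later work has mainly improved the description of the halo. It includes $N$-body simulations [10] and recent semi-analytic collapse times for general cooling rates [11,12]. Ref. [11] treats the present model at selected parameter points and defers constraints to future work. It is known that a channel closed in dwarfs can be open in clusters [5,13], and Ref. [8] suggested clusters as a further test. To turn this into an exclusion, one must know how large the splitting and the mediator mass can be, including on resonances that a scan could miss.

In this paper, we bound both quantities analytically. Elastic scattering proceeds through the virtual heavy pair, so a large elastic cross section limits the energy of that pair. We prove such a limit for the full two-channel Schrödinger equation. We are not aware of an earlier all-orders bound of this kind for the model.

We then show that the region left open in Ref. [8] cools halos too quickly for $m_\chi\lesssim3$ GeV. This removes the surviving regions of all of its sub-GeV benchmarks. We also obtain a weaker limit that does not need the heavy state to decay. The elastic bound is a theorem. The mass limits also use the Born approximation for up-scattering and the astrophysical inputs stated below.

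Section II defines the model and states the bounds, Sec. III applies them to halos, and Sec. IV concludes. The proofs are in the appendix.

## II. Particle Physics Model

### A. Scattering Cross Sections

The states $\chi_1$ and $\chi_2$ have masses $m_\chi$ and $m_\chi+\Delta m$. The mediator has mass $m_\phi>0$ and fine structure constant $\alpha_\chi$. As in Ref. [8], halos consist of $\chi_1$, and the wave functions of the pairs $\chi_1\chi_1$ and $\chi_2\chi_2$ obey

$$(-\nabla^2-k^2)\psi_1=U\psi_2,\qquad(-\nabla^2+\gamma^2)\psi_2=U\psi_1,\qquad U=\lambda\frac{e^{-m_\phi r}}{r}.\tag{1}$$

Here $\lambda=\alpha_\chi m_\chi$, $k=m_\chi v/2$ for relative velocity $v$, and $\gamma^2=\kappa^2-k^2$ with $\kappa^2=2m_\chi\Delta m$. Below threshold $\gamma\ge0$. Above it $\gamma=-ik'$, where $k'=m_\chi v'/2$ is the outgoing momentum.

For an elastic amplitude $f$, the viscosity cross section is

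$$\sigma_V[f]=\int d\Omega\,\sin^2\theta\left[|f(\theta)|^2-\frac{\xi}{2}\,{\rm Re}\,f(\theta)f^*(\pi-\theta)\right].\tag{2}$$

The convention of Ref. [8] is $\xi=0$, while unpolarized identical fermions have $\xi=1$. **Our bounds hold for both.** Inelastic cross sections carry an extra factor $k'/k$, and total cross sections omit $\sin^2\theta$.

It is convenient to trade the splitting and the mediator mass for velocities,

$$u=\sqrt{8\Delta m/m_\chi},\qquad w=2m_\phi/m_\chi,\qquad V^2=u^2+w^2.\tag{3}$$

Thus $u$ is the threshold velocity and $v'^2=v^2-u^2$. For numerical values we write $\hat m=m_\chi/{\rm GeV}$ and use the relic coupling and the lower end of the SIDM range of Ref. [8]:

$$\alpha_\chi=0.01\,\frac{\hat m}{270},\qquad\sigma_V^{\rm el}(v_0)\ge\sigma_0\equiv m_\chi\times1~{\rm cm^2/g},\qquad v_0=60~{\rm km/s}.\tag{4}$$

In velocity units $\alpha_\chi=11.10\,\hat m$ km/s, and $1~{\rm cm^2/g}=4578~{\rm GeV}^{-3}$.

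### B. Analytic Bounds

Define

$$b=m_\phi+{\rm Re}\,\gamma,\qquad\epsilon=\frac{\lambda^2}{b(b+4m_\phi)}.\tag{5}$$

Our main result is that the exact elastic cross section of Eq. (1) satisfies, for all parameter values and velocities,

$$\boxed{(1-6\epsilon)\sqrt{\sigma_V^{\rm el}}\;\le\;\frac{\lambda^2}{b^2}\,\min\left\{\frac1k\sqrt{\frac{\pi^3}{2}},\ \frac1{m_\phi}\sqrt{\frac{2\pi}{3}}\right\}.}\tag{6}$$

For $\xi=0$, neither constant in the braces can be lowered. The first is approached for $m_\phi\to0$ with $\kappa\gg k,\lambda$, and the second for $k\to0$ with $\epsilon\to0$.

We now impose $\sigma_V^{\rm el}(v_0)\ge\sigma_0$. At $v=v_0$, let

$$\beta=\frac{2b}{m_\chi}=w+\sqrt{\max(u^2-v_0^2,0)},\tag{7}$$

so that $\epsilon=4\alpha_\chi^2/[\beta(\beta+4w)]$. Equation (6) gives

$$(1-6\epsilon)\beta^2\le u_*^2,\qquad(1-6\epsilon)\,w\beta^2\le w_*^3,\tag{8}$$

where

$$u_*^2=\frac{\sqrt{32\pi^3}\,\alpha_\chi^2}{m_\chi v_0\sqrt{\sigma_0}},\qquad w_*^3=\frac{8\alpha_\chi^2}{m_\chi}\sqrt{\frac{2\pi}{3\sigma_0}}.\tag{9}$$

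For Eq. (4), $u_*=535.5\,\hat m^{1/4}$ km/s and $w_*=184.9\,\hat m^{1/6}$ km/s. The inequalities (8) hold trivially when $\epsilon\ge1/6$, so their consequences also cover strong coupling and resonances.

Since $\epsilon\beta^2\le4\alpha_\chi^2$, the first inequality implies $u^2\le u_*^2+24\alpha_\chi^2+v_0^2$. This is a ceiling on the splitting for every mediator mass:

$$\boxed{\Delta m\le\sqrt{\frac{\pi^3}{2}}\frac{\alpha_\chi^2}{v_0\sqrt{\sigma_0}}+3\alpha_\chi^2m_\chi+\frac{m_\chi v_0^2}{8}.}\tag{10}$$

For Eq. (4) the right side is approximately $(399\,\hat m^{3/2}+4.1\,\hat m^3+5.0\,\hat m)$ eV. For $m_\chi=10$ MeV, 40 MeV and 3 GeV, the threshold velocity is then at most 180, 247 and 726 km/s. For $\xi=0$ the ceiling is asymptotically attained when $u_*\gg v_0,\alpha_\chi$.

The second inequality limits the mediator mass. With $Y^3=w\beta^2$, it reads $Y^3\le w_*^3+24\alpha_\chi^2/(1/w+4/\beta)$. The arithmetic-geometric mean inequality gives $1/w+2/\beta+2/\beta\ge3\cdot4^{1/3}/Y$, and so $Y^3\le w_*^3+5.04\,\alpha_\chi^2Y$. For $Y\ge w_*$ we also have $(Y^3-w_*^3)/Y\ge3w_*(Y-w_*)$. Therefore

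$$(w\beta^2)^{1/3}\le w_*+1.68\,\frac{\alpha_\chi^2}{w_*}.\tag{11}$$

Up-scattering occurs at tree level, and we need it at velocities where $\alpha_\chi/v$ is small. The appendix shows that its total Born cross section obeys

$$\sigma_{\rm in}\ge\frac{64\pi\alpha_\chi^2}{m_\chi^2}\left(1-\frac{w^2}{2V^2}\right)\frac{v'^2/v^2}{V^4+4w^2v'^2}.\tag{12}$$

Upper limits on $u$ and $w$ thus give a lower limit on $\sigma_{\rm in}$. For example, at $u=u_*$, $w\to0$ and $v\gg u$,

$$\frac{\sigma_{\rm in}}{m_\chi}\simeq\frac{2v_0^2}{\pi^2\alpha_\chi^2}\frac{\sigma_0}{m_\chi}=\frac{5.9}{\hat m^2}~{\rm cm^2/g}.\tag{13}$$

Even the largest allowed splitting leaves a large inelastic cross section above threshold.

## III. Astrophysical Constraints

We first assume, as in Ref. [8], that $\chi_2$ decays promptly to $\chi_1$ and radiation that leaves the halo. Each up-scattering then removes the energy $2\Delta m$. For a Maxwellian gas of density $\rho$ and one-dimensional dispersion $\nu$, the energy loss rate per unit mass is $\rho u^2\langle\sigma_{\rm in}v\rangle/(8m_\chi)$ [11]. We define $t_{\rm cool}$ as $3\nu^2/2$ divided by this rate. Averaging Eq. (12), as shown in the appendix, gives

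$$\frac1{t_{\rm cool}}\ge\frac{64\sqrt\pi\,\alpha_\chi^2\rho}{3m_\chi^3\nu}X,\qquad X=\left(1-\frac{w^2}{2V^2}\right)\frac{u^2e^{-u^2/4\nu^2}}{V^4+32w^2\nu^2}.\tag{14}$$

With the relic coupling, velocities in km/s, and $\rho=\rho_7\times10^7M_\odot/{\rm kpc}^3$, this becomes

$$t_{\rm cool}\le\frac{\hat m\,\nu}{1.95\times10^8\,\rho_7X}~{\rm Gyr}.\tag{15}$$

We use the three cores in Table I. The two galaxies belong to the cored sample [9,14] on which the constraints of Ref. [8] rest. Their halo parameters are $(\rho_s,r_s)=(1.28\times10^7M_\odot/{\rm kpc}^3,\ 6.5~{\rm kpc})$ for F583-1 and $(4.65\times10^6M_\odot/{\rm kpc}^3,\ 16.6~{\rm kpc})$ for UGC 128 [11]. We take $\nu\simeq0.3\,r_s\sqrt{4\pi G\rho_s}$ [9] and $\rho\simeq2.4\rho_s$, the lowest central density reached in elastic gravothermal evolution [15].

The third entry represents the relaxed clusters with shallow inner profiles of Ref. [16]. Its values are representative and are not a fit. The density is that at 15 kpc in a Navarro–Frenk–White halo of mass $4\times10^{14}M_\odot$ and concentration 7. The ages follow Ref. [3].

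**Table I.** Core parameters.

| Halo | $\rho_7$ | $\nu$ (km/s) | $t_{\rm age}$ (Gyr) |
|---|---|---|---|
| F583-1 | 3.0 | 51 | 10 |
| UGC 128 | 1.1 | 79 | 10 |
| Cluster | 3.0 | 700 | 5 |

We regard a model as excluded if $t_{\rm cool}<t_{\rm age}$ in one of these cores. This criterion can be checked against the four F583-1 benchmarks of Ref. [9], whose published collapse times are 0.2, 8.5, 7.6 and 6.3 Gyr. The cooling function of that paper, evaluated with Table I, gives $t_{\rm cool}=0.8$, 10, 13 and 8.2 Gyr. In each case the core collapses in less than $t_{\rm cool}$. For the cluster we adopt the same criterion without such a calibration.

We now cover the whole region $u\ge v_0$ that Ref. [8] left viable. The limits on $u$ and $w\beta^2$ in Eqs. (10) and (11) increase with $m_\chi$. Hence every model with $m_\chi\le3$ GeV satisfies

$$u\le726~{\rm km/s},\qquad w\left(w+\sqrt{u^2-v_0^2}\right)^2\le(231~{\rm km/s})^3.\tag{16}$$

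On an interval $u_1\le u\le u_2$ we bound $X$ from below in three steps.

1. Equation (16) at $u_1$ gives an upper limit $\bar w$ valid on the whole interval. Since $X$ decreases with $w$, we set $w=\bar w$.
2. The factor $1-\bar w^2/2V^2$ increases with $u$, so we freeze it at $u_1$.
3. The logarithm of the remaining factor is concave in $\ln u$, because the denominator is a polynomial in $u^2$ with positive coefficients. Its minimum is therefore at $u_1$ or $u_2$.

Two evaluations of Eq. (15) thus bound the cooling time on each interval for all allowed mediator masses. Table II lists them.

**Table II.** Upper limits on $t_{\rm cool}$ at $m_\chi=3$ GeV, rounded up. The larger endpoint value bounds the interval. For smaller masses, multiply by $m_\chi/(3~{\rm GeV})$.

| $u_1$–$u_2$ (km/s) | $\bar w$ (km/s) | Halo | At $u_1$ (Gyr) | At $u_2$ (Gyr) |
|---|---|---|---|---|
| 60–150 | 231 | F583-1 | 1.5 | 2.0 |
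| 150–250 | 150 | UGC 128 | 1.1 | 3.4 |
| 250–300 | 104 | UGC 128 | 1.8 | 6.1 |
| 300–320 | 86 | UGC 128 | 5.2 | 9.2 |
| 320–726 | 80 | Cluster | 4.3 | 3.6 |

For every model with $m_\chi\le3$ GeV that satisfies Eq. (4) and has up-scattering closed at 60 km/s, at least one core therefore has

$$\boxed{\frac{t_{\rm cool}}{t_{\rm age}}\le0.92\,\frac{m_\chi}{3~{\rm GeV}}.}\tag{17}$$

This gives the limit $m_\chi\gtrsim3$ GeV. Equation (17) also shows how the limit depends on the inputs. If exclusion required $t_{\rm cool}<t_{\rm age}/3$, or if all densities were three times lower, masses up to 1 GeV would still be excluded. The 10 and 40 MeV benchmarks fail our criterion by factors of at least 300 and 80.

The cluster is not needed at low mass. For $m_\chi\le0.2$ GeV, Eq. (10) gives $u\le364$ km/s. Applying the three steps to UGC 128 on 320–364 km/s, with $\bar w=80$ km/s, gives $t_{\rm cool}\le2.4$ Gyr. The first four rows of Table II rescale to less than 0.7 Gyr. The two galaxies alone thus exclude $m_\chi\le0.2$ GeV. The threshold never exceeds $4.7\nu$ in these estimates, so they do not rely on the far tail of the velocity distribution.

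Corrections to the Born up-scattering rate start at relative order $(\alpha_\chi/v)^2$, since an odd number of exchanges is required. We estimate their size from the eikonal transition probability at zero splitting, $\sin^2[2(\alpha_\chi/v)K_0(m_\phi r_\perp)]$. Integrating over impact parameters $r_\perp$ gives a relative correction $-\tfrac73\zeta(3)(\alpha_\chi/v)^2\simeq-2.8(\alpha_\chi/v)^2$. At 3 GeV this is below 4% in the last two rows of Table II, which set the limit, and below 15% in the second and third. In the first row, discarding all collisions with $\alpha_\chi/v>0.3$ weakens the bound by less than a factor of two, against a margin of five. The corrections fall as $m_\chi^2$.

Finally, we drop the assumption that $\chi_2$ decays. For $m_\chi\le0.1$ GeV and any splitting, including $u<v_0$, Eqs. (10) and (11) give $u<310$ km/s and $w<130$ km/s. In a cluster, up-scattering is then nearly elastic and transfers momentum like ordinary self-scattering. Its Born viscosity cross section obeys

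$$\sigma_V^{\rm in}\ge\frac{32\pi\alpha_\chi^2}{m_\chi^2v^3v'}\left[Q_1(z)-\frac14\right],\qquad z=1+\frac{(v-v')^2+w^2}{2vv'},\tag{18}$$

where $Q_0(z)={\rm artanh}(1/z)$ and $Q_1=zQ_0-1$. At $v=1500$ km/s we have $z<1.0041$ and $Q_1>2.1$, so

$$\frac{\sigma_V^{\rm in}}{m_\chi}\ge0.88~{\rm cm^2/g}\times\frac{0.1~{\rm GeV}}{m_\chi}.\tag{19}$$

The equivalent constant, isotropic cross section is $\tfrac32\langle\sigma_Vv^5\rangle/\langle v^5\rangle$ [17]. Holding the logarithm in Eq. (18) fixed and using $\langle v^5\rangle/\langle v\rangle=96\nu^4$ with $\nu=700$ km/s, we find at least about $0.3~{\rm cm^2/g}\times(0.1~{\rm GeV}/m_\chi)$. Cluster strong lensing requires less than 0.13 cm²/g at 95% confidence [18]. This excludes $m_\chi\lesssim0.1$ GeV for every splitting, mediator mass and $\chi_2$ lifetime. The weaker cluster bound of Ref. [19], 0.35 cm²/g at a mean velocity near 1900 km/s, would give about 40 MeV.

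## IV. Conclusion

We have proved an all-orders bound on elastic scattering in the off-diagonal Yukawa model. It turns the SIDM requirement into explicit upper limits on the mass splitting and the mediator mass, Eqs. (10) and (11), which hold for any coupling and do not assume thermal production.

For a light thermal relic, these limits mean that raising the splitting only moves the dissipation to larger halos. With prompt decay, the region that survived in Ref. [8] is excluded up to 0.2 GeV by galaxies alone, and up to about 3 GeV with a cluster core. Without decay, momentum transfer in clusters still requires $m_\chi\gtrsim0.1$ GeV.

The 3 GeV value depends on a cooling-time criterion and a representative cluster, and could be refined by combining our bounds with the collapse-time methods of Refs. [11,12]. Our cooling limits concern $u\ge60$ km/s, and no such limit can hold as $\Delta m\to0$, where the energy loss vanishes. For the benchmarks at 10 GeV and above, we obtain the limits (10) and (11) but claim no exclusion.

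## Appendix: Cross Section Bounds

### 1. Reformulation

Let $G(z)$ be the operator with kernel $e^{-z|\mathbf r-\mathbf r'|}/(4\pi|\mathbf r-\mathbf r'|)$. With outgoing boundary conditions, Eq. (1) becomes $\psi_2=G(\gamma)U\psi_1$ and $\psi_1=e^{i\mathbf k\cdot\mathbf r}+G(-ik)U\psi_2$. Define

$$B=\lambda^2e^{-m_\phi r}G(\gamma)e^{-m_\phi r},\qquad D=\frac1rG(-ik)\frac1r,\qquad x_{\mathbf k}=\frac{e^{i\mathbf k\cdot\mathbf r}}r.$$

Then $x=\psi_1/r$ satisfies

$$x=x_{\mathbf k}+DBx,\qquad f=\frac1{4\pi}\langle x_{\mathbf k_f},Bx\rangle.\tag{A1}$$

Both operators commute with rotations. We show that their $L^2$ norms obey

$$\|B\|\le\epsilon,\qquad\|D\|\le4,\qquad\|D_l\|\le\frac1{\sqrt{l(l+1)}}\quad(l\ge1),\tag{A2}$$

where $D_l$ is the restriction to angular momentum $l$. The first two estimates are of Hardy type. The third uses a standard outgoing-wave multiplier argument, of the kind found in Ref. [20].

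*Bound on $B$.* The modulus of the kernel of $G(\gamma)$ is the kernel of $G({\rm Re}\,\gamma)$, so it suffices to treat $\gamma\ge0$. Set

$$s=e^{-2m_\phi r},\qquad h=-\gamma+bs+\frac{2m_\phi s}{1-s}.$$

Using $b=\gamma+m_\phi$, direct differentiation gives

$$\gamma^2-h'-h^2=2b^2s-b^2s^2+4bm_\phi s\ge b(b+4m_\phi)s.$$

For a reduced radial function $y$ that vanishes at the origin,

$$0\le\int|y'-hy|^2dr=\int\left[|y'|^2+(h'+h^2)|y|^2\right]dr.$$

The centrifugal term is nonnegative, so $-\nabla^2+\gamma^2\ge b(b+4m_\phi)e^{-2m_\phi r}$ as quadratic forms. This is equivalent to $\|B\|\le\epsilon$.

*Bounds on $D$.* The kernel of $D$ is bounded in modulus by that of $r^{-1}G(0)r^{-1}$. Hardy's inequality, $-\nabla^2\ge1/(4r^2)$, then gives $\|D\|\le4$.

For $L=l(l+1)>0$, let $J$ be smooth with compact support in $(0,\infty)$. Write the regular outgoing solution of the free radial equation with source $J$ as $e^{ikr}y$. Then

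$$-y''-2iky'+\frac L{r^2}y=e^{-ikr}J,$$

with $y=O(r^{l+1})$ at the origin, and $y$ bounded and $y'=O(r^{-2})$ at infinity. Multiply by $2r\bar y'$, take the real part and integrate. The term containing $2ik$ drops out and the boundary terms vanish, leaving

$$\|y'\|^2+L\|y/r\|^2=2\,{\rm Re}\int re^{-ikr}J\bar y'\,dr\le\|rJ\|^2+\|y'\|^2.$$

Hence $\|y/r\|\le\|rJ\|/\sqrt L$, which proves the last estimate in Eq. (A2).

Equation (6) is trivial for $\epsilon\ge1/6$, so from now on $\epsilon<1/6$. Then $\|DB\|<2/3$, and in each partial wave Eq. (A1) has a unique solution, given by its convergent Born series.

### 2. Elastic Scattering

We write $f=f_2+R$, where $f_2$ is the second Born amplitude and $R$ contains all higher orders.

*Leading term.* We evaluate $f_2$ by the method of Dalitz [21]. In momentum space,

$$f_2=4\pi\lambda^2\int\frac{d^3p}{(2\pi)^3}\frac1{[(\mathbf p-\mathbf k)^2+m_\phi^2]\,[(\mathbf p-\mathbf k_f)^2+m_\phi^2]\,(p^2+\gamma^2)}.$$

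A Feynman parameter $t$ combines the first two denominators into $[(\mathbf p-\mathbf P)^2+\Lambda^2]^2$. With $q=2k\sin(\theta/2)$, one has $\Lambda^2=m_\phi^2+t(1-t)q^2$ and $P^2=k^2-t(1-t)q^2$. In position space the momentum integral is

$$\int d^3r\,e^{i\mathbf P\cdot\mathbf r}\,\frac{e^{-\Lambda r}}{8\pi\Lambda}\frac{e^{-\gamma r}}{4\pi r}=\frac1{8\pi\Lambda[(\Lambda+\gamma)^2+P^2]},$$

and therefore

$$f_2=\frac{\lambda^2}2\int_0^1\frac{dt}{\Lambda\,(m_\phi^2+\kappa^2+2\gamma\Lambda)}.\tag{A3}$$

On both sides of threshold, $|m_\phi^2+\kappa^2+2\gamma\Lambda|\ge b^2$. Since $\int_0^1dt/\Lambda=(2/q)\arctan(q/2m_\phi)$,

$$|f_2|\le\frac{\lambda^2}{b^2}\min\left\{\frac\pi{2q},\frac1{2m_\phi}\right\}.$$

The phase of $f_2$ lies in $[0,\pi/2)$ at every angle, so the exchange term in Eq. (2) can only reduce $\sigma_V[f_2]$. Using $\int d\Omega\sin^2\theta/q^2=2\pi/k^2$ and $\int d\Omega\sin^2\theta=8\pi/3$, we obtain

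$$\sqrt{\sigma_V[f_2]}\le\frac{\lambda^2}{b^2}\min\{C_1,C_2\},\qquad C_1=\frac1k\sqrt{\frac{\pi^3}2},\quad C_2=\frac1{m_\phi}\sqrt{\frac{2\pi}3}.\tag{A4}$$

In Eq. (2), even partial waves have weight $1-\xi/2$ and odd ones have weight $1+\xi/2$. Thus $\sqrt{\sigma_V}$ is a norm, and we may bound $R$ separately.

*First remainder bound.* Write $R=k^{-1}\sum_l(2l+1)R_lP_l(\cos\theta)$. The radial source in Eq. (A1) is $x_l=kj_l(kr)$, with $\int_0^\infty x_l^2\,dr=\pi k/[2(2l+1)]$. Let $d_0=4$ and $d_l=[l(l+1)]^{-1/2}$ for $l\ge1$. Then

$$|R_l|=\frac1k\left|\langle x_l,B_lD_lB_l(1-D_lB_l)^{-1}x_l\rangle\right|\le\frac{\pi d_l}{2(2l+1)}\frac{\epsilon^2}{1-4\epsilon}.$$

Using $\sin^2\theta\le1$ and the weights above,

$$\sigma_V[R]\le\frac{\pi^3}{k^2}\frac{\epsilon^4}{(1-4\epsilon)^2}\left[16+\frac32\sum_{l\ge1}\frac1{l(l+1)(2l+1)}\right].$$

The sum is at most $1/3$, so the bracket is less than 18 and

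$$\sqrt{\sigma_V[R]}\le C_1\frac{6\epsilon^2}{1-4\epsilon}\le\frac{\lambda^2}{b^2}C_1\frac{6\epsilon}{1-4\epsilon}.\tag{A5}$$

The decay of $d_l$ is what keeps this estimate finite as $m_\phi\to0$.

*Second remainder bound.* Because $U>0$, each term of the three-dimensional Born series is bounded in modulus by the same term with $k=0$ and $\gamma$ replaced by ${\rm Re}\,\gamma$. In that series $B=A^\dagger A$, with $A=\lambda G({\rm Re}\,\gamma)^{1/2}e^{-m_\phi r}$. Its term with $n$ factors of $D$ is

$$\frac1{4\pi}\langle Ar^{-1},(ADA^\dagger)^nAr^{-1}\rangle\le(4\epsilon)^n\frac{\|Ar^{-1}\|^2}{4\pi}=(4\epsilon)^n\frac{\lambda^2}{2m_\phi b^2}.$$

The last equality is Eq. (A3) at $k=0$ and $\kappa={\rm Re}\,\gamma$. Summing over $n\ge1$ and using $4\sqrt{3/2}<6$ gives

$$\sqrt{\sigma_V[R]}\le\frac{\lambda^2}{b^2}C_2\frac{6\epsilon}{1-4\epsilon}.\tag{A6}$$

Equations (A4)–(A6), the triangle inequality, and $1+6\epsilon/(1-4\epsilon)\le1/(1-6\epsilon)$ prove Eq. (6).

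*Optimality.* Take $\xi=0$ and $m_\phi\to0$ below threshold. Then $\Lambda\le k$, and Eq. (A3) gives $f_2\ge\pi\lambda^2/[2q(\kappa^2+2\gamma k)]$. With Eq. (A5),

$$\liminf_{m_\phi\to0}\sqrt{\sigma_V^{\rm el}}\ge C_1\left[\frac{\lambda^2}{\kappa^2+2\gamma k}-\frac{6\epsilon^2}{1-4\epsilon}\right],\qquad\epsilon=\frac{\lambda^2}{\gamma^2}.$$

The ratio of this to $C_1\lambda^2/b^2$ tends to one as $k/\kappa$ and $\lambda/\kappa$ tend to zero. For $k\to0$ at fixed $m_\phi$, Eq. (A3) tends to $\lambda^2/(2m_\phi b^2)$, and Eq. (A6) shows that $C_2$ is attained as $\epsilon\to0$.

### 3. Inelastic Formulae

The Born up-scattering amplitude is $\lambda/[2kk'(z-\cos\theta)]$, with $z$ as in Eq. (18). We need the integrals

$$\int_{-1}^1\frac{dc}{(z-c)^2}=\frac2{z^2-1},\qquad\int_{-1}^1\frac{dc}{z^2-c^2}=\frac{2Q_0}z,$$

$$\int_{-1}^1\frac{(1-c^2)\,dc}{(z-c)^2}=4Q_1,\qquad\int_{-1}^1\frac{(1-c^2)\,dc}{z^2-c^2}\le2.$$

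The last two give Eq. (18). Since $z=(V^2+2v'^2)/(2vv')$ and $z^2-1=(V^4+4w^2v'^2)/(4v^2v'^2)$, the first two give

$$\sigma_{\rm in}=\frac{64\pi\alpha_\chi^2}{m_\chi^2}\frac{v'/v}{V^4+4w^2v'^2}\,E,\qquad E=1-\xi\frac{(z^2-1)Q_0}{2z}.\tag{A7}$$

To bound the exchange factor $E$, put $\tau=u^2/V^2$ and $p=v'^2/V^2$. From $Q_0\le(z^2-1)^{-1/2}$ and $\sqrt{1+2a}\le1+a$,

$$E\ge1-\frac{\sqrt{1+4(1-\tau)p}}{2(1+2p)}\ge\frac{1+\tau}2(1-\eta),\qquad\eta=\frac\tau{(1+\tau)(1+2p)}.$$

Because $\tau\le1$, we have $2(p+\tau)\le(1+\tau)(1+2p)$. It follows that

$$\frac{v'^2}{v^2}=1-\frac\tau{p+\tau}\le1-2\eta\le(1-\eta)^2.$$

Hence $E\ge(1-w^2/2V^2)\,v'/v$, which proves Eq. (12).

The thermal average is

$$\langle\sigma_{\rm in}v\rangle=\frac1{2\sqrt\pi\nu^3}\int_u^\infty dv\,v^3\sigma_{\rm in}e^{-v^2/4\nu^2}.$$

Inserting Eq. (12) and using $v\,dv=v'dv'$ leaves

$$e^{-u^2/4\nu^2}\int_0^\infty\frac{dv'\,v'^3e^{-v'^2/4\nu^2}}{V^4+4w^2v'^2}\ge\frac{8\nu^4e^{-u^2/4\nu^2}}{V^4+32w^2\nu^2}.$$

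The last step is Jensen's inequality, since the weight $v'^3e^{-v'^2/4\nu^2}$ has integral $8\nu^4$ and gives $v'^2$ the mean $8\nu^2$. This proves Eq. (14).
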